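# Exchangeable sequences with the Markov property, two-sided neutrality, and completely random measures

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two Markov properties of an infinite exchangeable sequence of real random variables are analyzed. The first requires the survival indicators of every finite subvector to form a Markov process. The second requires the order statistics of every finite subvector to form a Markov chain. Neither time-homogeneity nor any regularity is assumed, and the transition probabilities may depend on the dimension.

Both families are determined completely. In each case the de Finetti measure is built outwards from a pivot: by two completely random measures in the first case, and by two monotone homogeneous Markov processes in the second. The first family contains the extendible Marshall–Olkin and wide-sense geometric laws, all samples from neutral-to-the-right priors, and the $\ell_\infty$-norm symmetric sequences. As consequences, the sequences with positive densities of product form, the integer-valued Markovian sequences with full support, and the sequences with independent spacings are identified.

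*Keywords:* exchangeability, de Finetti's theorem, lack-of-memory, Markov property, order statistics, neutrality

*MSC:* 60G09, 62H05, 62G30

## 1. Introduction

The multivariate lack-of-memory property combines two requirements. The future of a system depends on its past only through the set of surviving components, and this dependence does not change over time. In continuous time the solutions are the Marshall–Olkin laws [15], whose extendible members are generated by Lévy subordinators [13]. In discrete time, Mai, Scherer and Shenkman [14] identify the solutions as the wide-sense geometric laws. They show that the extendible ones are generated by non-decreasing random walks, a construction due to [7]. Brigo, Mai and Scherer [2] prove that a random vector has a Marshall–Olkin law exactly when the survival indicators of all its subvectors are *time-homogeneous* Markov processes.

It is natural to ask what remains if only the Markov property is kept. One expects the subordinator to be replaced by an additive process. This leads to the neutral-to-the-right priors of Doksum [6] and to the shock models of [12, 18]. It cannot be the whole answer, since the scale mixtures of uniform laws studied in [8] are Markovian too. The open problems in Mai's survey [11] ask which laws with Markovian survival indicators are conditionally i.i.d., and ask the same for densities that factorize over the order statistics.

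A second Markov property is older. It goes back to Kolmogorov [10] that the order statistics of a continuous i.i.d. sample form a Markov chain, and [1] determines all i.i.d. sequences with this property. Pitman and Yakubovich [16] found a dependent example: samples from a $\mathrm{GEM}(0,\theta)$ distribution even have independent spacings.

Existing characterizations in the exchangeable setting prescribe a transition or prediction rule shared by all sample sizes. See [19] for neutral-to-the-right priors, [9] for composition structures, and [4] for consistent Markov chains. Such an assumption fixes a direction of time in advance. The Markov property has no preferred direction, and the main point below is that a direction emerges nevertheless. The contributions are as follows.

- **Local characterization.** Either Markov property holds if and only if, wherever the de Finetti measure is cut in two, one of the two normalized pieces is independent of everything else (Theorem 3.3). Along the support, the independent piece can change sides only once (Lemma 3.4).
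- **Markovian survival indicators.** All such sequences are constructed from a pivot and two completely random measures (Theorem 4.1).
- **Markovian order statistics.** All such sequences are constructed from two monotone Markov processes, observed at i.i.d. exponential times (Theorem 4.4).
- **Subfamilies.** Without ties, Markovian survival indicators leave room for only two random parameters (Corollary 5.1). Positive product-form densities, integer-valued sequences and independent spacings are treated in Corollaries 5.2, 5.3 and 5.5.

Theorem 4.1 and Corollaries 5.1 and 5.2 answer the two questions from [11] in their dimension-free form, where the property is required of all finite margins. Extendibility is understood in the same sense in [14]. The questions for one fixed dimension, and for phase-type laws with hidden states, are not treated here.

## 2. Exchangeable sequences with the Markov property

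Throughout, $\{\tau_k\}_{k\in\mathbb N}$ is an exchangeable sequence of real random variables. By de Finetti's theorem it is i.i.d. conditioned on a random probability measure $\mu$, which we call its de Finetti measure. We write
$$F(t):=\mu((-\infty,t]),\qquad S(t):=1-F(t),$$
and denote the order statistics of $(\tau_1,\dots,\tau_d)$ by $\tau_{1:d}\le\dots\le\tau_{d:d}$.

**Definition 2.1 (Markov in time and Markov in rank).**

- $(\mathcal T)$ The sequence is *Markov in time* if, for every $d$, the process $(\mathbf 1_{\{\tau_1>t\}},\dots,\mathbf 1_{\{\tau_d>t\}})$, $t\in\mathbb R$, is Markov in its own filtration.
- $(\mathcal R)$ The sequence is *Markov in rank* if, for every $d$, the vector $(\tau_{1:d},\dots,\tau_{d:d})$ is a Markov chain.

The transition probabilities may depend on $d$ and on the time or rank. Ties and discrete time are included.

**Example 2.2 (Three Markovian models).**

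1. Let $J_1,J_2,\dots$ be i.i.d. in $[0,\infty]$, not almost surely zero, and let $\mu$ be the law on $\mathbb N$ with $S(n)=e^{-(J_1+\dots+J_n)}$. This gives the extendible wide-sense geometric family $\mathcal G^{\mathcal W,\mathcal E}$ of [14]. It is Markov in time.
2. Let $\mu$ be uniform on $[0,M]$ for a random $M>0$. The density of $(\tau_1,\dots,\tau_d)$ depends only on the largest coordinate, so the sequence is Markov in time. In contrast to the first model, past deaths generally affect the survivors.
3. Let $\tau_k=Y_{E_k}$, where $Y$ is a subordinator independent of the i.i.d. standard exponential variables $E_k$. Exponential samples have independent spacings [17], so the sequence is Markov in rank.

## 3. Characterization by neutrality

The following terminology is adapted from [3, 6].

**Definition 3.1 (Neutral triples).** Let $A,B$ be random elements and $R$ a random variable in $(0,1)$. The triple $(A,R,B)$ is *left-neutral* if $A$ is independent of $(R,B)$. It is *right-neutral* if $B$ is independent of $(A,R)$.

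Neither property is affected if the probability measure is reweighted by a strictly positive function of $R$. Let $\mathbb P_{i,j}$ be the probability measure with density proportional to $R^i(1-R)^j$.

**Lemma 3.2 (Dichotomy).** *Let $\mathcal A$ and $\mathcal B$ be algebras of bounded random variables that contain the constants and generate $\sigma(A)$ and $\sigma(B)$. Suppose that any $f\in\mathcal A$ and $g\in\mathcal B$ are uncorrelated under $\mathbb P_{i,j}$ for all $i,j\ge i_0$, where $i_0$ may depend on $f$ and $g$. Then $(A,R,B)$ is left-neutral or right-neutral.*

*Proof.* See Appendix A. ∎

We apply the lemma to two ways of cutting $\mu$.

$(\mathcal T)$ For $t\in\mathbb R$ let $G_t:=\{0<F(t)<1\}$. On $G_t$, let $A_t$ and $B_t$ be $\mu$ conditioned on $(-\infty,t]$ and on $(t,\infty)$. A *time* $t$ with $\mathbb P(G_t)>0$ is called left- or right-neutral if $(A_t,F(t),B_t)$ has this property under $\mathbb P(\cdot\mid G_t)$.

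$(\mathcal R)$ Let $Q(u):=\inf\{t:F(t)>u\}$ for $u\in(0,1)$. Let $A^u$ and $B^u$ be the images under $Q$ of the uniform laws on $(0,u)$ and $(u,1)$. This cut may split an atom. Let $U$ be uniform on $(0,1)$ and independent of $\mu$, and put $X:=Q(U)$, which has the law of $\tau_1$. A *value* $x$ is called left- or right-neutral if $(A^U,U,B^U)$ has this property under a fixed version $\mathbb P^x$ of its conditional law given $X=x$. Both sets of values are Borel, since independence amounts to countably many identities.

**Theorem 3.3 (Local characterization).**

- $(\mathcal T)$ *The sequence is Markov in time if and only if every time $t$ with $\mathbb P(G_t)>0$ is left-neutral or right-neutral.*
- $(\mathcal R)$ *The sequence is Markov in rank if and only if almost every value, with respect to the law of $\tau_1$, is left-neutral or right-neutral.*

*In both cases, the Markov property for all sufficiently large $d$ implies it for all $d$.*

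*Proof.* See Appendix A. ∎

Theorem 3.3 lets the two alternatives alternate freely. The next lemma shows that they can occur in only one order.

**Lemma 3.4 (Left-neutrality comes first).**

- $(\mathcal T)$ *Let $s<t$ and $\mathbb P(G_s\cap G_t)>0$. If $s$ is right-neutral and $t$ is left-neutral, then $s$ is also left-neutral.*
- $(\mathcal R)$ *Let the sequence be Markov in rank, and let $L$ be the set of left-neutral values. Almost surely, $Q(u)\in L$ for almost every $u<\mu(L)$, and $Q(u)\notin L$ for almost every $u>\mu(L)$.*

*Proof.* See Appendix A. ∎

**Example 3.5 (Finitely many dimensions do not suffice).** Let $P_n$, $n\ge1$, be the Legendre polynomial on $[0,1]$, normalized so that $|P_n|\le1$. Let $R$ be uniform on $(0,1)$. Given $R$, let the signs $(\varepsilon,\varepsilon')$ have probabilities $(1+\varepsilon\varepsilon'P_n(R))/4$. Give the points $1,2,3,4$ the masses
$$R\,\tfrac{2+\varepsilon}4,\quad R\,\tfrac{2-\varepsilon}4,\quad (1-R)\tfrac{2+\varepsilon'}4,\quad (1-R)\tfrac{2-\varepsilon'}4 .$$
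By orthogonality, the margins of dimension $d<n$ are those obtained from independent $R,\varepsilon,\varepsilon'$. Their indicators are therefore Markov. The time $t=2$ is neither left- nor right-neutral, so the sequence is not Markov in time.

## 4. Stochastic representations

### 4.1. Sequences that are Markov in time

By a *completely random measure* we mean a random Borel measure on $\mathbb R$ whose values on disjoint intervals are independent. Infinite values, including atoms of infinite mass, are allowed.

**Theorem 4.1 (De Finetti's theorem for Markovian survival indicators).** *An exchangeable sequence is Markov in time if and only if $F$ has the finite-dimensional distributions of a process*
$$
\widetilde F(t)=\begin{cases}W^-\exp\{-\Lambda^-((t,\xi))\}, & t<\xi,\\[2pt] 1-W^+\exp\{-\Lambda^+((\xi,t])\}, & t\ge\xi,\end{cases}\tag{1}
$$
*with the following properties.*

1. *The pivot $\xi$ takes values in $[-\infty,\infty]$, and $W^\pm\ge0$ satisfy $W^-+W^+\le1$.*
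2. *$\Lambda^-$ and $\Lambda^+$ are completely random measures. The three objects $(\xi,W^-,W^+)$, $\Lambda^-$ and $\Lambda^+$ are independent.*
3. *For each $t$, at most one of the events $\{0<\widetilde F(t)<1,\ \xi\le t\}$ and $\{0<\widetilde F(t)<1,\ \xi>t\}$ has positive probability.*

*Proof.* See Appendix B. ∎

In words, one first draws a pivot and divides the total mass between its left side, its right side and the pivot itself. The right-hand mass is then spent forwards in time, and the left-hand mass backwards. The third condition prevents a given time from being crossed in both directions. If $0<F(t)<1$ almost surely for all $t$, it says that $\xi$ is constant.

**Table 1. Known families as special cases of (1).**

| family | pivot and weight | measure |
|---|---|---|
| $\mathcal G^{\mathcal W,\mathcal E}$ [7, 14] | $\xi=0$, $W^+=1$ | $\Lambda^+=\sum_n J_n\delta_n$ |
| extendible Marshall–Olkin [13] | $\xi=0$, $W^+=1$ | $\Lambda^+$ from a Lévy subordinator |
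| neutral-to-the-right priors [6, 12] | $\xi=-\infty$, $W^+=1$ | $\Lambda^+$ from an additive process |
| $\ell_\infty$-norm symmetric [8] | $\xi=M$, $W^-=1$ | $\Lambda^-(dt)=dt/t$ on $(0,\infty)$ |

**Example 4.2 (Both directions are needed).** Let $W\in(0,1)$ be non-degenerate. Let $\mu$ have density $2W$ on $(0,\frac12)$ and $2(1-W)$ on $(\frac12,1)$. This is (1) with $\xi=\frac12$, $W^-=W=1-W^+$, and with $\Lambda^-(dt)=dt/t$ and $\Lambda^+(dt)=dt/(1-t)$ on $(0,1)$. No time in $(0,\frac12)$ is right-neutral, and no time in $(\frac12,1)$ is left-neutral.

### 4.2. Sequences that are Markov in rank

**Definition 4.3 (Homogeneous Markov process relative to a $\sigma$-algebra).** Let $(Y_s)_{s>0}$ be a monotone right-continuous process in $[-\infty,\infty]$, and let $\mathcal H$ be a $\sigma$-algebra. We call $Y$ *homogeneous Markov relative to $\mathcal H$* if there is a probability kernel $x\mapsto\Pi_x$ with the following property. For Lebesgue-almost every $s>0$, the conditional law of $(Y_{s+r})_{r>0}$ given $\mathcal H$ and $(Y_r)_{r\le s}$ is $\Pi_{Y_s}$.

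A null set of exceptional times is permitted because the process is observed only at exponential times.

**Theorem 4.4 (De Finetti's theorem for Markovian order statistics).** *An exchangeable sequence is Markov in rank if and only if $\mu$ has the law of*
$$
\int_0^\infty\big(W\,\delta_{Y^-_s}+(1-W)\,\delta_{Y^+_s}\big)\,e^{-s}\,ds,\tag{2}
$$
*where $W\in[0,1]$ is random and the processes $Y^\pm$ have the following properties.*

1. *$Y^-$ is non-increasing, $Y^+$ is non-decreasing, and $Y^-\le Y^+$.*
2. *$Y^-$ is homogeneous Markov relative to $\sigma(W,Y^+)$, and $Y^+$ is homogeneous Markov relative to $\sigma(W,Y^-)$.*
3. *There is a Borel set $L$ such that, for almost every $s$, $Y^-_s\in L$ and $Y^+_s\notin L$ almost surely.*

*Proof.* See Appendix B. ∎

Thus each $\tau_k$ selects $Y^-$ with probability $W$ and $Y^+$ otherwise, and reads off the selected process at its own exponential time.

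## 5. Subfamilies

The randomness of $\Lambda^\pm$ in Theorem 4.1 can enter only through simultaneous deaths.

**Corollary 5.1 (Sequences without ties).** *If $\mathbb P(\tau_1=\tau_2)=0$ and the sequence is Markov in time, then Theorem 4.1 holds with deterministic $\Lambda^\pm$ and with $W^-+W^+=1$. In particular, $\mu$ is a function of the two random variables $\xi$ and $W^-$.*

*Proof.* See Appendix C. ∎

**Corollary 5.2 (Densities of product form).** *Let $I$ be an open interval. Suppose that each $(\tau_1,\dots,\tau_d)$ takes values in $I^d$ and has an almost everywhere positive density $f_d$ there. The following are equivalent.*

1. *For each $d$ there are measurable functions $g_{k,d}$ with $f_d(x)=\prod_{k=1}^d g_{k,d}(x_{k:d})$ almost everywhere.*
2. *The measure $\mu$ has a density*
$$x\mapsto h(x)\big(V^-\mathbf 1_{\{x<\xi\}}+V^+\mathbf 1_{\{x>\xi\}}\big),\qquad x\in I.$$
*Here $h>0$ is deterministic, $\xi$ and $V^\pm\ge0$ are random, and for some constant $c\in[-\infty,\infty]$ we have $V^-=0$ on $\{\xi>c\}$ and $V^+=0$ on $\{\xi<c\}$.*

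*Proof.* See Appendix C. ∎

We now return to the discrete setting of [14].

**Corollary 5.3 (Integer-valued sequences).** *Let $\mu$ be concentrated on $\mathbb N$, with $\mu(\{n\})>0$ almost surely for all $n$. Put $\lambda_n:=F(n-1)/F(n)$ and $\rho_n:=S(n)/S(n-1)$.*

- $(\mathcal T)$ *The sequence is Markov in time if and only if, for some $m\in\mathbb N\cup\{\infty\}$, the pair $(F(m-1),F(m))$, the $\lambda_n$ with $2\le n<m$, and the $\rho_n$ with $n>m$ are mutually independent.*
- $(\mathcal R)$ *The sequence is Markov in rank if and only if, for some $m\in\mathbb N\cup\{\infty\}$, the variable $F(m)$, the $\lambda_n$ with $2\le n\le m$, and the $\rho_n$ with $n>m$ are mutually independent, and each of these ratios has a $\mathrm{Beta}(\theta_n,1)$ law.*

*For $m=\infty$ the conditions concern only the $\lambda_n$.*

*Proof.* See Appendix C. ∎

**Corollary 5.4 (Geometric laws with Markovian order statistics).** *A $\mathcal G^{\mathcal W,\mathcal E}$-sequence with increments $J_n\in(0,\infty)$ is Markov in rank if and only if $J_1$ is exponentially distributed.*

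*Proof.* See Appendix C. ∎

The extendible Marshall–Olkin laws are those for which $-\log S$ is a subordinator. The last result characterizes the case where its inverse is one, up to an independent shift.

**Corollary 5.5 (Independent spacings).** *The variables $\tau_{1:d},\ \tau_{2:d}-\tau_{1:d},\dots,\tau_{d:d}-\tau_{d-1:d}$ are independent for all sufficiently large $d$ if and only if the sequence has the law of $\{Z+Y_{E_k}\}_{k\in\mathbb N}$. Here $Z$ is a real random variable, $Y$ is a finite and possibly zero subordinator, the $E_k$ are standard exponential, and all of these are independent.*

*Proof.* See Appendix C. ∎

Under the assumptions of Corollary 5.3, this forces $Z=1$ and $Y$ to be a Poisson process. Then $\mu$ is $\mathrm{GEM}(0,\theta)$, which is the special case conjectured in [16].

**Remark 5.6 (Relation between the two families).** In the setting of Corollary 5.3, Markov in rank implies Markov in time. In general neither family contains the other. An i.i.d. non-degenerate geometric sequence is Markov in time but not in rank. Conversely, take a stable subordinator in Example 2.2(3). There are no ties, and neither $A_t$ nor $B_t$ is deterministic for $t>0$. By Corollary 5.1, this sequence is not Markov in time.

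## Appendix A. Proofs from Section 3

**Proof of Lemma 3.2.** Let $f\in\mathcal A$ and $g\in\mathcal B$ have mean zero under $\mathbb P$. Let $\nu$ be the law of $R$, and put
$$a(r):=\mathbb E[f\mid R=r],\quad b(r):=\mathbb E[g\mid R=r],\quad c(r):=\mathbb E[fg\mid R=r],$$
$$k(r,r'):=c(r)+c(r')-a(r)b(r')-a(r')b(r).$$
The covariance of $f$ and $g$ under $\mathbb P_{i,j}$ is a positive multiple of
$$\iint (rr')^i\big((1-r)(1-r')\big)^j\,k(r,r')\,\nu(dr)\,\nu(dr').$$
Every symmetric polynomial in $r,r'$ is a polynomial in $rr'$ and $(1-r)(1-r')$. Hence the finite signed measure
$$\big(rr'(1-r)(1-r')\big)^{i_0}\,k(r,r')\,\nu(dr)\,\nu(dr')$$
annihilates all symmetric polynomials. Being symmetric, it annihilates all polynomials and therefore vanishes. Since $0<R<1$, we get $k=0$ almost everywhere.

Integrating over $r'$ gives $c(r)+\int c\,d\nu=0$, so $c=0$. What remains is $a(r)b(r')+a(r')b(r)=0$. Squaring and integrating yields
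$$\int a^2\,d\nu\int b^2\,d\nu+\Big(\int ab\,d\nu\Big)^2=0,$$
so $a=0$ or $b=0$.

This holds for every centered pair $(f,g)$. Therefore either $b=0$ for all centered $g$, or $a=0$ for all centered $f$. In the first case, $c=0$ gives $\mathbb E[fg\mid R]=0$ for all centered $g\in\mathcal B$ and all $f\in\mathcal A$, centered or not. By the monotone class theorem, $B$ is independent of $(A,R)$. The second case is symmetric. ∎

**Proof of Theorem 3.3.** Let $A$ be a random probability measure. The variables $A^{\otimes p}(\varphi)$, with $p\in\mathbb N$ and $\varphi$ bounded and Borel on $\mathbb R^p$, form an algebra $\mathcal P(A)$ that generates $\sigma(A)$. Each of them can be written with any larger $p$ and with symmetric $\varphi$. For random probability measures $A,B$, consider the statement
$$
A^{\otimes i}(\varphi)\text{ and }B^{\otimes j}(\psi)\text{ are uncorrelated under }\mathbb P_{i,j}\text{ for all }\varphi,\psi. \tag{A.1}
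$$
If (A.1) holds whenever $i+j$ is large, the triple is left- or right-neutral by Lemma 3.2. Conversely, either kind of neutrality implies (A.1) for all $i,j\ge1$. It remains to identify the two Markov properties with (A.1).

$(\mathcal T)$ The Markov property at $t$ says that, given which components exceed $t$, these components are independent of the others. This is trivial if one of the two groups is empty. Otherwise, by exchangeability, condition on $\tau_1,\dots,\tau_i\le t<\tau_{i+1},\dots,\tau_{i+j}$ with $i,j\ge1$. The law of $\mu$ becomes its law under $\mathbb P(\cdot\mid G_t)$, reweighted by $F(t)^iS(t)^j$. Given $\mu$, the two groups are independent samples from $A_t$ and $B_t$. Their independence is thus (A.1) for $(A_t,F(t),B_t)$.

$(\mathcal R)$ Write $\tau_k=Q(U_k)$ with i.i.d. uniform $U_k$ independent of $\mu$, and let $d=i+j+1$. The pair $(\mu,U_{i+1:d})$ has the law of $(\mu,U)$ reweighted by $U^i(1-U)^j$. Given $\mu$ and $U_{i+1:d}=u$, the lowest $i$ and the highest $j$ order statistics are independent ordered samples from $A^u$ and $B^u$.

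The law of $\tau_{i+1:d}$ is equivalent to that of $X$. So the two groups are independent given $\tau_{i+1:d}$ exactly when (A.1) holds under $\mathbb P^x$ for almost every $x$. Countably many $\varphi,\psi$ suffice in (A.1), so one exceptional set serves for all $i,j,\varphi,\psi$. ∎

The next proof uses a cancellation of moments, of the kind familiar from characterizations of the Dirichlet law by neutrality [5].

**Proof of Lemma 3.4.** $(\mathcal T)$ Let $f$ be a bounded function of $A_s$, and let $n\ge1$. On $G_s$ we have $S(t)=S(s)B_s((t,\infty))$. Right-neutrality of $s$ gives
$$\mathbb E[fS(t)^n;G_s]=v_n\,\mathbb E[fS(s)^n;G_s],\qquad v_n:=\mathbb E\big[B_s((t,\infty))^n\mid G_s\big]>0.$$
The integrand on the left vanishes outside $G_t$, and on $G_t$ the variable $f\mathbf 1_{G_s}$ is a function of $A_t$. Left-neutrality of $t$ gives
$$\mathbb E[fS(t)^n;G_s]=\mathbb E[f\mathbf 1_{G_s}\mid G_t]\;\mathbb E[S(t)^n;G_t].$$
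Equate the two expressions and divide by the same identity for $f=1$. The result is
$$\mathbb E[fS(s)^n;G_s]=\mathbb E[f\mid G_s\cap G_t]\;\mathbb E[S(s)^n;G_s],\qquad n\ge1 .$$
These moments determine a finite signed measure on $(0,1)$. Hence $A_s$ is independent of $F(s)$ given $G_s$. Together with right-neutrality, this makes $A_s$, $F(s)$ and $B_s$ mutually independent given $G_s$, so $s$ is left-neutral.

$(\mathcal R)$ In this proof only, let $U<V$ be the order statistics of two uniform variables independent of $\mu$. The densities $2(1-u)$ of $U$ and $2v$ of $V$ are strictly positive, so the sets of neutral values are unchanged for either cut. Put
$$X:=Q(U),\quad X':=Q(V),\quad U':=U/V,\quad V':=(V-U)/(1-U).$$

The variable $V'$ is independent of $(\mu,U)$, and $X'$ is the $V'$-quantile of $B^U$. Almost every value outside $L$ is right-neutral. Hence, on $\{X\notin L\}$, the pair $(X',V')$ is independent of $(A^U,U)$ given $X$.

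Similarly, $U'$ is independent of $(\mu,V)$, and $(X,A^U)$ is a function of $(A^V,U')$. Hence, on $\{X'\in L\}$, the pair $(X,A^U)$ is independent of $V$ given $X'$.

Let $f$ be a bounded function of $A^U$. Since $1-V=(1-U)(1-V')$, on the event $H:=\{X\notin L,\ X'\in L\}$ we obtain
$$
\begin{aligned}
\mathbb E[f(1-U)^n\mid X]\;\mathbb E[(1-V')^n\mid X,X']&=\mathbb E[f(1-V)^n\mid X,X']\\
&=\mathbb E[f\mid X,X']\;\mathbb E[(1-V)^n\mid X,X']\\
&=\mathbb E[f\mid X]\;\mathbb E[(1-U)^n\mid X]\;\mathbb E[(1-V')^n\mid X,X'].
\end{aligned}
$$
Cancel the last factor, which is positive. Let $n$ run through $\mathbb N$ and $f$ through a countable determining class. Almost surely on $H$, the variables $A^U$ and $U$ are then independent given $X$. With right-neutrality this means $X\in L$, so $\mathbb P(H)=0$.

Finally, the sets $\{u<\mu(L):Q(u)\notin L\}$ and $\{v>\mu(L):Q(v)\in L\}$ have the same Lebesgue measure $\ell$. Since $\mathbb P(H\mid\mu)\ge2\ell^2$, we have $\ell=0$ almost surely. ∎

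## Appendix B. Proofs from Section 4

**Proof of Theorem 4.1.** For sufficiency, note that neutrality of a time depends only on the finite-dimensional distributions of $F$. Fix $t$ such that $\widetilde G:=\{0<\widetilde F(t)<1\}$ has positive probability.

Suppose first that $\xi\le t$ almost surely on $\widetilde G$. The event $\widetilde G\cap\{\xi\le t\}$, and on it the path $(\widetilde F(r))_{r\le t}$, are determined by $(\xi,W^-,W^+)$, by $\Lambda^-$, and by the restriction of $\Lambda^+$ to $(-\infty,t]$. On this event,
$$\frac{1-\widetilde F(r)}{1-\widetilde F(t)}=e^{-\Lambda^+((t,r])},\qquad r\ge t,$$
and the right-hand side is independent of those objects. So $t$ is right-neutral.

Otherwise $\xi>t$ almost surely on $\widetilde G$. Then $\widetilde F(r)/\widetilde F(t)=e^{-\Lambda^-((r,t])}$ for $r\le t$, and $t$ is left-neutral in the same way. Theorem 3.3 gives the Markov property.

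For necessity, let $K\le M$ be the infimum and supremum of the support of $\mu$. For $\mathbb P(G_s)>0$, let $b(s)\in(s,\infty]$ be the essential supremum of $M$ on $G_s$. For $t>s$ we have $G_s\cap G_t=G_s\cap\{M>t\}$. This event has positive probability exactly when $t<b(s)$.

*Step 1: the pivot.* Let $\Gamma$ be the set of times $s$ with $\mathbb P(G_s)>0$ that are not left-neutral. These times are right-neutral by Theorem 3.3. By Lemma 3.4, $s\in\Gamma$ implies $[s,b(s))\subseteq\Gamma$. The connected components of $\Gamma$ are therefore countably many intervals with endpoints $a_k<b_k$, open on the right. Put
$$O:=\mathbb R\cap\bigcup_k[a_k,b_k)\supseteq\Gamma .$$

If $(K,M)$ meets $(a_k,b_k)$, then $G_s$ occurs for some rational $s\in(a_k,b_k)$. Outside a fixed null set this gives $M\le b(s)\le b_k$. Hence $(K,M)$ meets at most one of these intervals. Define
$$\xi:=\begin{cases}\max\{K,a_k\},&\text{if }(K,M)\text{ meets }(a_k,b_k),\\ M,&\text{if it meets none of them.}\end{cases}$$
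Then $K\le\xi\le M$. We claim that almost surely, for all $t$,
$$
\text{on }G_t:\qquad \xi\le t\iff t\in O. \tag{B.1}
$$
Indeed, $G_t$ implies $K\le t<M$. If $t\in[a_k,b_k)$, then $(t,M)$ meets $(a_k,b_k)$, so $\xi\le t$. If $\xi\le t$, then $\xi<M$, so $a_k\le\xi\le t<M\le b_k$ for some $k$.

Choose a countable dense set $D\subset\mathbb R$ that contains no $a_k$ and no atom of the law of $\tau_1$, $K$ or $M$. Then $\xi\notin D$ and $\mu(D)=0$ almost surely. Split $\{t\in D:\mathbb P(G_t)>0\}$ into its part $D^+$ inside $O$ and its part $D^-$ outside $O$. Times in $D^+$ are right-neutral, and times in $D^-$ are left-neutral. For $s<t$ in $D$ with $\mathbb P(G_s\cap G_t)>0$, (B.1) gives
$$
s\in D^+\Rightarrow t\in D^+,\qquad t\in D^-\Rightarrow s\in D^-. \tag{B.2}
$$

*Step 2: the measures.* We construct a completely random measure $\Lambda^+$ such that, for every $t\in D^+$,
$$
\big(S(r)/S(t)\big)_{r\ge t}\text{ given }G_t\ \text{ has the law of }\ \big(e^{-\Lambda^+((t,r])}\big)_{r\ge t}. \tag{B.3}
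$$

Let $s\in D^+$ and $t\in D\cap(s,b(s))$. Then $t\in D^+$ by (B.2). On $G_t$, the event $G_s$ is determined by $A_t$, while $M$ is determined by $B_t$. Right-neutrality of $t$ therefore gives $b(t)=b(s)$. So $D^+$ splits into classes $C_b:=\{t\in D^+:b(t)=b\}$, and $s\in C_b$ implies $D\cap[s,b)\subseteq C_b$. For the non-empty classes, the intervals $(\inf C_b,b]$ are pairwise disjoint.

Fix a class. For $s<t$ in $C_b$, let $\pi_{s,t}$ be the law of $\log(S(s)/S(t))\in[0,\infty]$ given $G_s$. Put $q_{s,t}:=\pi_{s,t}([0,\infty))$, which is positive. Let $\pi^\circ_{s,t}$ be $\pi_{s,t}$ conditioned on $[0,\infty)$.

Take $t_0<\dots<t_n$ in $C_b$ and apply right-neutrality successively at $t_1,\dots,t_{n-1}$. It follows that, given $G_{t_0}$, the variables $\log(S(t_0)/S(t_l))$ are distributed as the partial sums of independent variables with laws $\pi_{t_{l-1},t_l}$. In particular, for $s<t<u$ in $C_b$,
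$$q_{s,u}=q_{s,t}\,q_{t,u},\qquad \pi^\circ_{s,u}=\pi^\circ_{s,t}*\pi^\circ_{t,u}.$$
Right-continuity of $S$ gives $\pi_{s,t}\to\delta_0$ as $t\downarrow s$.

Kolmogorov's extension theorem now provides a non-decreasing process $(H_t)_{t\in C_b}$ with independent increments of laws $\pi^\circ_{s,t}$. It is almost surely right-continuous on the countable set $C_b$. Also, $-\log q_{s,t}=\kappa((s,t])$ for a Radon measure $\kappa$ on $(\inf C_b,b)$.

On this interval, let $\Lambda^+$ be the Stieltjes measure of $H$ plus an infinite atom at each point of an independent Poisson process with intensity $\kappa$. Add an infinite atom at $b$ if $b<\infty$. Do this independently for all classes, and let $\Lambda^+$ vanish elsewhere. The resulting measure is completely random. It satisfies (B.3) for $r\in C_b$ by construction, and for $r\in[t,b)$ by right-continuity. For $r\ge b$ both sides vanish.

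This construction used only right-neutrality on $D^+$ and the first implication in (B.2). Since $\mu(D)=0$, it applies to $D^-$ after reflecting the real line. Reflecting back and taking right limits in $r$, we obtain a completely random measure $\Lambda^-$ such that, for every $s\in D^-$,
$$
\big(F(r)/F(s)\big)_{r\le s}\text{ given }G_s\ \text{ has the law of }\ \big(e^{-\Lambda^-((r,s))}\big)_{r\le s}. \tag{B.4}
$$

*Step 3: joining the two sides.* Take $\mu,\Lambda^-,\Lambda^+$ independent. Put $W^-:=\mu((-\infty,\xi))$ and $W^+:=\mu((\xi,\infty))$, and define $\widetilde F$ by (1).

Let $D_n$ be finite sets increasing to $D$. The points of $D_n$ divide $[-\infty,\infty]$ into intervals. Let $\xi_n^-<\xi_n^+$ be the endpoints of the one containing $\xi$, and set
$$
F_n(r):=\begin{cases}F(\xi_n^-)\,e^{-\Lambda^-((r,\xi_n^-))},& r<\xi_n^-,\\ F(r),&\xi_n^-\le r\le\xi_n^+,\\ 1-S(\xi_n^+)\,e^{-\Lambda^+((\xi_n^+,r])},& r>\xi_n^+.\end{cases}
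$$
We claim that $(\xi_n^-,\xi_n^+,F_n)$ and $(\xi_n^-,\xi_n^+,F)$ have the same finite-dimensional distributions.

Let $t\in D$. By (B.1) and $K\le\xi\le M$, the event $\{\xi<t\}$ almost surely equals $\{F(t)>0\}$ if $t\in O$, and $\{F(t)=1\}$ if $t\notin O$. Hence each event $E:=\{\xi_n^-=s,\ \xi_n^+=t\}$ is almost surely determined by $F(s)$ and $F(t)$. We modify the path on $E$ in two stages. At an infinite endpoint there is nothing to modify.

- If $E\cap\{S(t)>0\}$ is not null, it lies in $G_t$ and $t\in D^+$. It is determined by $(F(r))_{r\le t}$. By right-neutrality and (B.3), replacing $S(r)/S(t)$ by $e^{-\Lambda^+((t,r])}$ for $r>t$ preserves the law on this event.
- If $E\cap\{F(s)>0\}$ is not null, it lies in $G_s$ and $s\in D^-$. This event and the modified path on $[s,\infty)$ are determined by $(F(r))_{r\ge s}$ and $\Lambda^+$. By left-neutrality and (B.4), the replacement to the left of $s$ also preserves the law.

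If $S(t)=0$ or $F(s)=0$, the corresponding replacement changes nothing. This proves the claim.

As $n\to\infty$, we have $\xi_n^-\uparrow\xi$ and $\xi_n^+\downarrow\xi$, and both differ from $\xi$ when $\xi$ is finite. Continuity of measures from below gives $F_n(r)\to\widetilde F(r)$ for every $r$. Thus $(\xi,\widetilde F)$ and $(\xi,F)$ have the same finite-dimensional distributions. The third condition of the theorem now follows from (B.1). ∎

**Proof of Theorem 4.4.** We begin with an identity used in both directions. Suppose $\mu$ equals (2), and conditions 1 and 3 hold. For almost every $u$,
$$
Q(u)=Y^-_{\log(W/u)}\ \text{ if }u<W,\qquad Q(u)=Y^+_{\log((1-W)/(1-u))}\ \text{ if }u>W. \tag{B.5}
$$
Take $U$ independent of $(W,Y^-,Y^+)$. Then $\{U>W\}=\{X\notin L\}$ almost surely. On this event put $\sigma:=\log((1-W)/(1-U))$, so that $X=Y^+_\sigma$.

Write $\vartheta_sY^+:=(Y^+_{s+r})_{r>0}$ for the shifted path and $H_s:=(W,Y^-,(Y^+_{r\wedge s})_{r>0})$ for the history. The path $\vartheta_\sigma Y^+$ and the measure $B^U$ determine each other, because $Y^+_{\sigma+r}$ is the $(1-e^{-r})$-quantile of $B^U$. For bounded measurable $\varphi,\psi$ and any probability kernel $\Pi$, the substitution $u=1-(1-W)e^{-s}$ gives
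$$
\begin{aligned}
&\mathbb E\big[\varphi(\sigma,H_\sigma)\big(\psi(\vartheta_\sigma Y^+)-\Pi_X\psi\big);\,X\notin L\big]\\
&\qquad=\int_0^\infty e^{-s}\,\mathbb E\big[(1-W)\,\varphi(s,H_s)\big(\psi(\vartheta_sY^+)-\Pi_{Y^+_s}\psi\big)\big]\,ds .
\end{aligned}\tag{B.6}
$$

For sufficiency, let $\Pi$ be the kernel of $Y^+$ from condition 2. The right-hand side of (B.6) vanishes. On $\{X\notin L\}$, the triple $(A^U,U,X)$ is a function of $(\sigma,H_\sigma)$. So on this event the conditional law of $B^U$ given $(A^U,U,X)$ depends only on $X$. Thus almost every value outside $L$ is right-neutral. By reflection, almost every value in $L$ is left-neutral, and Theorem 3.3 applies.

For necessity, let $L$ consist of the left-neutral values and the point $-\infty$, and put $W:=\mu(L)$. Let $Y^-$ and $Y^+$ be the right-continuous versions of
$$s\mapsto Q(We^{-s})\qquad\text{and}\qquad s\mapsto Q\big(1-(1-W)e^{-s}\big),$$
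with $Y^-\equiv-\infty$ if $W=0$, and $Y^+\equiv\infty$ if $W=1$. Then $\mu$ equals (2) and condition 1 holds. Condition 3 follows from Lemma 3.4$(\mathcal R)$.

On $\{X\notin L\}$ we have $W=U\,A^U(L)$, and $(A^U,U)$ determines $Q$ on $(0,U)$. Hence $(\sigma,H_\sigma)$ is a function of $(A^U,U,X)$ there. Let $\Pi_x$ be the $\mathbb P^x$-law of the path corresponding to $B^U$, and let $\Pi_\infty$ be the point mass at the constant path $\infty$. Almost every value outside $L$ is right-neutral, so the left-hand side of (B.6) vanishes.

Take $\varphi(s,h)=\varphi_1(s)\varphi_2(h)$ with $\varphi_1$ arbitrary. Let $\varphi_2$ and $\psi$ run through countable determining classes, which exist because right-continuous paths are determined by their values at rational times. It follows that, for almost every $s$, the conditional law of $\vartheta_sY^+$ given $H_s$ is $\Pi_{Y^+_s}$ on $\{W<1\}$. On $\{W=1\}$ this is trivial. This proves condition 2 for $Y^+$, and reflection proves it for $Y^-$. ∎

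## Appendix C. Proofs from Section 5

**Proof of Corollary 5.1.** The measure $\mu$ almost surely has no atoms, so $W^-+W^+=1$ in the construction of Appendix B. By (B.3), the path $r\mapsto e^{-\Lambda^+((t,r])}$ is almost surely continuous for each $t\in C_b$. A first Poisson point after $t$ would make it jump to zero. Hence $\kappa=0$, and the Stieltjes measure of $H$ has no atoms. A continuous process with independent increments has Gaussian increments. Since these increments are non-negative, they are deterministic. The same argument applies to $\Lambda^-$. ∎

**Proof of Corollary 5.2.** Assume 1. On $\{x_1,\dots,x_i\le t<x_{i+1},\dots,x_d\}$, the density is a function of the first $i$ coordinates times a function of the others. So the sequence is Markov in time, and it has no ties. We use the objects of Appendix B.

Positivity of $f_2$ gives $\mathbb P(G_s\cap G_t)>0$ for all $s<t$ in $I$. By (B.1), there is a constant $c$ such that the points of $I$ above $c$ lie in $O$ and those below $c$ do not.

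Let $t\in D\cap I$ with $t>c$. By (B.3) and the preceding proof, $B_t$ is deterministic. It therefore equals the law of $\tau_2$ given $\tau_1\le t<\tau_2$, which has a positive density on $I\cap(t,\infty)$. Because $\mathbb P(G_s\cap G_t)>0$, these densities are proportional to the restrictions of a single function $h>0$ on $I\cap(c,\infty)$.

On $\{\xi<M\}$, let $t\downarrow\xi$ along $D$ and use (B.1). This shows that $\xi\ge c$ and that $\mu$ has a density $V^+h$ on $I\cap(\xi,\infty)$. Put $V^+=0$ on $\{\xi=M\}$. The symmetric argument defines $h$ below $c$ and $V^-$, which proves 2.

Assume 2, and suppose exactly $i$ coordinates of $x$ lie below $c$. Then, almost everywhere,
$$
\frac{f_d(x)}{\prod_k h(x_k)}=\begin{cases}\gamma^+(x_{1:d}):=\mathbb E[(V^+)^d;\ \xi<x_{1:d}],& i=0,\\ w_i:=\mathbb E[(V^-)^i(V^+)^{d-i}],&0<i<d,\\ \gamma^-(x_{d:d}):=\mathbb E[(V^-)^d;\ \xi>x_{d:d}],& i=d.\end{cases}
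$$
If $c\notin I$, this is already of product form. Otherwise $0<w_i<\infty$. Set $w_0=w_d=1$ and
$$g_{k,d}(y):=h(y)\,(w_k/w_{k-1})^{\mathbf 1_{\{y<c\}}}.$$
Multiplying $g_{1,d}$ by $\gamma^+$ above $c$, and $g_{d,d}$ by $\gamma^-$ below $c$, gives 1. ∎

**Proof of Corollary 5.3.** $(\mathcal T)$ Only the times $n\in\mathbb N$ matter. The measure $A_n$ carries the same information as $(\lambda_2,\dots,\lambda_n)$, and $B_n$ the same as $(\rho_k)_{k>n}$. By Theorem 3.3 and Lemma 3.4, the sequence is Markov in time exactly when, for some $m$, all $n<m$ are left-neutral and all $n\ge m$ are right-neutral. This is the stated independence. For $m=\infty$, use $F(n)=\prod_{k>n}\lambda_k$.

$(\mathcal R)$ Let the sequence be Markov in rank. The value $1$ is left-neutral, because $A^U=\delta_1$ on $\{X=1\}$. By Lemma 3.4, the left-neutral integers are those $n\le m$, for some $m\in\mathbb N\cup\{\infty\}$. In the proof of Theorem 4.4 we then have $W=F(m)$. The process $Y^+$ visits the states $n>m$ in increasing order, with holding times $-\log\rho_n$. The process $Y^-$ visits the states $n\le m$ in decreasing order, with holding times $-\log\lambda_n$, and is absorbed at $1$.

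Let $Y$ be one of these processes and $n\ge2$ one of its states, with entrance time $\sigma$ and holding time $\eta\in(0,\infty)$. Let $\chi$ be the law of the exit time from $n$ under $\Pi_n$. Fix $y\ge0$. For each $k$, choose a deterministic grid of mesh at most $1/k$ consisting of times at which the property in Definition 4.3 holds. Let $\sigma_k$ be the first grid point after $\sigma+y$.

On $\{Y_{\sigma_k}=n\}$, the residual time $\sigma+\eta-\sigma_k$ has conditional law $\chi$, given $W$, the other process, and the path of $Y$ up to $\sigma_k$. Let $k\to\infty$. Given $\eta>y$, the variable $\eta-y$ then has law $\chi$, independently of $W$, the other process and the earlier holding times.

The case $y=0$ gives the asserted independence. General $y$ shows that $\eta$ lacks memory, so $e^{-\eta}$ has a $\mathrm{Beta}(\theta_n,1)$ law. Conversely, independent exponential holding times make $Y^\pm$ satisfy the conditions of Theorem 4.4. ∎

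**Proof of Corollary 5.4.** Here $\rho_n=e^{-J_n}$. Exponential increments satisfy Corollary 5.3$(\mathcal R)$ with $m=1$. Conversely, if that condition holds with $m<\infty$, then $J_{m+1}$ is exponential.

Suppose it holds with $m=\infty$. Then $\lambda_n$ is independent of $S(n)$, and
$$\log(1-\lambda_n)+(J_1+\dots+J_n)=\log(e^{J_n}-1)-\log F(n).$$
The right-hand side is tight. On the left, the concentration function is at most that of the random walk, which tends to zero unless $J_1$ is constant. So $J_1$ is constant. Then $\lambda_n$ is constant and has no beta law, a contradiction. ∎

**Proof of Corollary 5.5.** Sufficiency follows from the independence of exponential spacings [17] and the stationary independent increments of $Y$.

For necessity, let $B$ be $B^U$ shifted by $-X$, and let $A:=(X,A^U)$. Take $\mathcal B:=\mathcal P(B)$. Let $\mathcal A$ be the algebra generated by $\mathcal P(A^U)$ and the bounded Borel functions of $X$. For large $d=i+j+1$, the lowest $i+1$ order statistics are independent of $(\tau_{l:d}-\tau_{i+1:d})_{l>i+1}$. By the description of the order statistics in Appendix A, the triple $(A,U,B)$ satisfies the hypothesis of Lemma 3.2.

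If the triple is left-neutral, then $X$ is independent of $U$. So $Q(u)$ has the same law for almost every $u$. Being monotone, $Q$ is almost surely constant, and the claim holds with $Y=0$.

If the triple is right-neutral, put $\widehat Y_s:=Q(1-e^{-s})$. For almost every $s>0$, the process $(\widehat Y_{s+r}-\widehat Y_s)_{r\ge0}$ is independent of $(\widehat Y_r)_{r\le s}$, and its law does not depend on $s$. Right-continuity extends this to all $s>0$.

For $s<1$ we have $0\le\widehat Y_1-\widehat Y_s\le\widehat Y_{s+1}-\widehat Y_s$, and the last variable has a fixed law. Hence $Z:=\lim_{s\downarrow0}\widehat Y_s$ is finite, and the property extends to $s=0$. Thus $Y:=\widehat Y-Z$ is a subordinator independent of $Z$. Writing $\tau_k=Q(1-e^{-E_k})$ completes the proof. ∎
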